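# A short proof that the Chayet–Garibaldi algebras are simple and metrized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chayet and Garibaldi attach to each absolutely simple algebraic group a simple, commutative, unital algebra with a nondegenerate associative form. For $E_8$ it is obtained by adjoining a unit to the 3875-dimensional representation. We give a short proof of their theorem in its full range of characteristics. Associativity and nondegeneracy of the form are read off from two formulas, and simplicity follows by linearizing a third. These steps use no roots, weights or case distinctions. Positivity for compact groups and the description for $E_8$ follow from one identity for the Casimir operator.

## 1. Introduction

### The theorem

Let $G$ be an absolutely simple linear algebraic group over a field $k$ of characteristic $p$. Write $\mathfrak g$ for its Lie algebra, $K$ for the Killing form, $h$ for the Coxeter number and $c=h^\vee$ for the dual Coxeter number. As in [CG], assume
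$$p=0\quad\text{or}\quad p\ge h+2 .$$
Then $2$, $c$, $c+1$ and $d=\dim G=(h+1)\operatorname{rank}G$ are nonzero in $k$, and $K$ is nondegenerate [SS, I.4.8].

For $x,y\in\mathfrak g$ define a $K$-self-adjoint operator $s(x,y)$ on $\mathfrak g$ by
$$s(x,y)z=\tfrac c2\big([x,[y,z]]+[y,[x,z]]\big)+\tfrac12\big(K(x,z)y+K(y,z)x\big),$$
and put $s(x)=s(x,x)$. Let $A\subseteq\operatorname{End}\mathfrak g$ be the span of the $s(x,y)$, or equivalently of the $s(x)$. Let $e=\mathrm{Id}_{\mathfrak g}$.

**Theorem** (Chayet–Garibaldi).

**(a)** There is a unique bilinear product on $A$ such that
$$s(x)\diamond s(y)=c\,s(x,[y,[y,x]])+c\,s(y,[x,[x,y]])+c\,s([x,y])+K(x,y)\,s(x,y).\tag{1}$$
It is commutative and $G$-equivariant. The operator $e$ lies in $A$ and is the unit.

**(b)** The symmetric $G$-invariant form $\tau(a,b)=\frac1d\operatorname{Tr}(a\diamond b)$ is nondegenerate. It is associative, that is, $\tau(a\diamond a',b)=\tau(a,a'\diamond b)$.

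**(c)** The algebra $A$ is simple.

**(d)** If $k=\mathbb R$ and $G$ is compact, then $\tau$ is positive definite.

**(e)** If $G$ has type $E_8$, then $A=ke\oplus V$, where $V=\{a\in A:\operatorname{Tr}a=0\}$ is absolutely irreducible of dimension $3875$. The product induced on $V$ by projection is nonzero.

**(f)** If $G$ is not of type $A_1$ or $A_2$, then every element of $\bar k$ is an eigenvalue of multiplication by some idempotent of $A\otimes\bar k$, and $A$ is not power-associative.

Our $s(x,y)$ is $S(xy)$ in [CG], and the polarization of (1) is the explicit formula [CG, (4.1)]. So $A$ is exactly their algebra $A(\mathfrak g)$.

### Previous proofs

Garibaldi and Guralnick [GG] showed that $E_8$ is the automorphism group of the invariant product on its 3875-dimensional representation. Explicit constructions were given in [CG] and, for split simply laced groups in characteristic zero, by De Medts and Van Couwenberghe [DMVC].

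In [CG], associativity of $\tau$ is proved by expanding a trilinear form and rearranging it with the Jacobi identity. Nondegeneracy, positivity and simplicity are deduced from a decomposition of $A$ into irreducible modules [CG, Prop. 7.2]. That decomposition uses:

- the constituents of $\operatorname{Sym}^2\mathfrak g$ for every type;
- explicit highest weight vectors, with lengthy verifications in types $A$ and $C$;
- Lübeck's tables and McNinch's semisimplicity theorem in positive characteristic;
- Galois twisting for nonsplit groups.

For classical types other than $A_2$, it is stated only for $p=0$ or $p\ge\binom{d+1}{2}/\operatorname{rank}G$.

De Medts and Olyslager [DMO] extended the construction to other Lie algebras with an invariant form and realized it inside an affine vertex algebra. They quote [CG] for the well-definedness of the product and the associativity of the form. Desmet and Olyslager [DO, §3] prove associativity for a class of generalized Griess algebras that includes these algebras, using vertex algebra identities. I know of no earlier proof of (c) other than that of [CG].

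### What is new

The contribution is the proof.

1. We take formulas (3) and (4) below as the definitions of the form and the product. Nondegeneracy is then immediate, and associativity is the single line (5).
2. We prove simplicity directly, using nothing about the composition factors of $A$.
3. We obtain positivity for all types at once from a Casimir inequality. The same operator gives irreducibility in (e) without tables of modular representations.

The decomposition of $A$ thus drops out of the proof of (a)–(d). In particular, the argument covers all $p\ge h+2$, including the primes below the bound in [CG, Prop. 7.2]. It also proves simplicity when $h^\vee$ is replaced by any scalar $c\ne-1$.

Several ingredients are known. Formulas (3) and (4) occur, evaluated on spanning elements, in [CG, Example 5.1 and proof of Lemma 4.5]. Both are made explicit in [DMO, §2], and our proof of (a) rearranges those computations. Using connectedness to reduce to $G$-stable ideals follows Popov [Po], as does [CG]. The Casimir inequality is the one used by Kostant and by Lichtenstein [Li] to find the equations of highest weight orbits. The proof of (f), included for completeness, follows [CG, Example 4.9]. No result of [CG], [DMO] or [DO] is assumed.

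## 2. The product and the form: proof of (a) and (b)

Write $D_xa=[\operatorname{ad}x,a]$ for the action of $x\in\mathfrak g$ on operators. The map $s$ is built from the bracket and $K$, so it is equivariant. In particular $D_xs(y,z)=s([x,y],z)+s(y,[x,z])$.

Let $(u_i)$ and $(u^i)$ be $K$-dual bases of $\mathfrak g$. The Casimir element $C=\sum u_iu^i$ acts on $\mathfrak g$ as the identity, since
$$\sum K([u_i,[u^i,y]],z)=\sum K(u^i,[y,[z,u_i]])=K(y,z).$$
Consequently
$$\sum s(u_i,u^i)=(c+1)e,\tag{2}$$
and so $e\in A$.

**Lemma 1.** Let $F(x,a)$ be a vector-valued function that is quadratic in $x\in\mathfrak g$ and linear in $a\in A$. Suppose that $F(x,s(y))$ is symmetric in $x$ and $y$. Then there is a unique bilinear map $B$ on $A\times A$ with $B(s(x),a)=F(x,a)$, and $B$ is symmetric.

*Proof.* Let $S:\operatorname{Sym}^2\mathfrak g\to A$ be the surjection $x^2\mapsto s(x)$, and regard $F$ as a bilinear map on $\operatorname{Sym}^2\mathfrak g\times A$. Squares span, so $F(w,Sw')=F(w',Sw)$ for all $w,w'$. Hence $F(w,\cdot)=0$ whenever $Sw=0$, and $F$ descends to a symmetric map on $A\times A$. ∎

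We use the lemma twice, to define
$$\beta(s(x),a)=K(ax,x),\tag{3}$$
$$s(x)\diamond a=\tfrac c2D_x^2a+s(x,ax).\tag{4}$$
For (3), the required symmetry holds because
$$K(s(y)x,x)=K(x,y)^2-c\,K([x,y],[x,y]).$$
For (4), we have
$$\tfrac c2D_x^2s(y)=c\,s(y,[x,[x,y]])+c\,s([x,y]),$$
$$s(x,s(y)x)=c\,s(x,[y,[y,x]])+K(x,y)\,s(x,y).$$
The sum of these two lines is the right side of (1), which is symmetric in $x$ and $y$.

So $\beta$ is a symmetric bilinear form and $\diamond$ is a commutative product satisfying (1). By construction both are invariant under $G$ and $\mathfrak g$. In particular, each $D_x$ is skew-adjoint for $\beta$. Taking $a=e$ in (4) gives $s(x)\diamond e=s(x)$. This proves (a).

Elements of $A$ are self-adjoint, so polarizing (3) gives
$$\beta(s(x,y),a)=K(ax,y).$$
If this vanishes for all $x$ and $y$, then $a=0$. Thus $\beta$ is nondegenerate.

Pairing (4) with $b\in A$ gives
$$\beta(s(x)\diamond a,\,b)=-\tfrac c2\,\beta(D_xa,D_xb)+K(ax,bx).\tag{5}$$
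The right side is symmetric in $a$ and $b$. So multiplication by $s(x)$, and hence by any element of $A$, is self-adjoint. Thus $\beta$ is associative.

Finally, (2) gives $\operatorname{Tr}a=\sum K(au_i,u^i)=(c+1)\beta(e,a)$. Therefore
$$\operatorname{Tr}s(x)=(c+1)K(x,x),\qquad \tau(a,b)=\tfrac{c+1}{d}\,\beta(e,a\diamond b)=\tfrac{c+1}{d}\,\beta(a,b).\tag{6}$$
This proves (b). ∎

## 3. Simplicity: proof of (c)

The construction commutes with field extension, and a nonzero proper ideal stays nonzero and proper. So we may assume that $k$ is algebraically closed. We show that every maximal ideal $M$ of $A$ is zero.

*Step 1: $M$ is stable under every $D_x$.* Like any finite-dimensional unital algebra, $A$ has only finitely many maximal ideals. Indeed, let $M_0,\dots,M_n$ be distinct maximal ideals. For $i\ge1$ we have $M_0+M_i=A$, so $M_i$ contains an element congruent to $e$ modulo $M_0$. The product of these elements, in any bracketing, lies in $M_1\cap\dots\cap M_n$ but not in $M_0$. So each additional maximal ideal lowers the dimension of the intersection.

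The connected group $G$ permutes this finite set of subspaces, so it stabilizes each of them. Differentiating gives $D_xM\subseteq M$.

*Step 2: $M=0$.* By (1), $s(x)\diamond s(x)=K(x,x)s(x)$. Replace $x$ by $x+ty$ and compare coefficients of $t$:
$$2\,s(x)\diamond s(x,y)=K(x,x)\,s(x,y)+K(x,y)\,s(x).\tag{7}$$
Let $a\in M$. By (4) and Step 1, $s(x,ax)\in M$. Taking $y=ax$ in (7) now gives
$$K(ax,x)\,s(x)\in M\qquad\text{for all }x\in\mathfrak g .$$
Choose a nonzero linear form $f$ on $A$ that vanishes on $M$. The product of the polynomials $K(ax,x)$ and $f(s(x))$ on $\mathfrak g$ is then zero. The second is nonzero, because the $s(x)$ span $A$. Hence $K(ax,x)=0$ for all $x$. Since $a$ is self-adjoint, $a=0$. ∎

**Remark.** Apart from the division by $d$ in (6), Sections 2 and 3 use only that $p\neq2$, that $G\ne1$ is smooth and connected with nondegenerate Killing form, and that $c\in k\setminus\{-1\}$. Under these hypotheses $A$ is unital and simple, and $\beta$ is nondegenerate and associative. This includes $E_8$ with $c=30$ in every characteristic $p\ge7$ other than $31$.

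## 4. The Casimir operator: proof of (d) and (e)

Let $\mathcal H\cong\operatorname{Sym}^2\mathfrak g$ be the space of self-adjoint operators on $\mathfrak g$. It is spanned by the operators $P_x=K(x,\cdot)\,x$. Define an endomorphism of $\mathcal H$ by
$$\Sigma=c+1-\tfrac c2\,C .$$

**Lemma 2.** We have $\Sigma P_x=s(x)$. Hence $A=\Sigma\mathcal H$, and $\beta(\Sigma T,a)=\operatorname{Tr}(Ta)$ for $T\in\mathcal H$ and $a\in A$.

*Proof.* Since $C$ acts as the identity on $\mathfrak g$, expanding the double commutator gives
$$CT=2T-2\sum(\operatorname{ad}u_i)\,T\,(\operatorname{ad}u^i).$$
For $T=P_x$, the sum sends $z$ to
$$\sum K(x,[u^i,z])\,[u_i,x]=\sum K([z,x],u^i)\,[u_i,x]=[[z,x],x]=(\operatorname{ad}x)^2z .$$
Thus $\Sigma P_x=P_x+c(\operatorname{ad}x)^2=s(x)$. The last assertion is (3) when $T=P_x$, and follows in general by linearity. ∎

Over $\mathbb C$ the eigenvalues of $\Sigma$ are easy to find. Let $\theta$ be the highest root and $\rho$ the half-sum of the positive roots. Normalize the inner product by $(\theta,\theta)=2$, so that $c=1+(\rho,\theta)$.

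On the irreducible module $L(\lambda)$ of highest weight $\lambda$, the Casimir element acts by a fixed multiple of $(\lambda,\lambda+2\rho)$. It acts by $1$ on $\mathfrak g=L(\theta)$, so the multiple is $1/(2c)$. Since $(2\theta,2\theta+2\rho)=4(c+1)$, the operator $\Sigma$ acts on a summand $L(\lambda)$ of $\mathcal H$ by
$$\sigma(\lambda)=c+1-\tfrac14(\lambda,\lambda+2\rho)=\tfrac14\,(2\theta-\lambda,\;2\theta+\lambda+2\rho).\tag{8}$$
Here $2\theta-\lambda$ is a sum of positive roots and $2\theta+\lambda+2\rho$ is strictly dominant. So $\sigma(\lambda)\ge0$, with equality exactly when $\lambda=2\theta$.

**Proof of (d).** The form $K$ is definite, so $\operatorname{Tr}(TU)$ is a positive definite inner product on $\mathcal H$. By Lemma 2,
$$\beta(\Sigma T,\Sigma U)=\operatorname{Tr}\big(T\,\Sigma(U)\big).$$
As $\beta$ is symmetric, $\Sigma$ is self-adjoint. Its eigenvalues are nonnegative by (8). Hence $\beta$ is positive semidefinite on $A=\Sigma\mathcal H$. Being nondegenerate, it is positive definite, and so is $\tau$ by (6). ∎

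**Proof of (e).** We may assume that $k$ is algebraically closed. Let $\mathcal H^0$ be the traceless part of $\mathcal H$. The operator $\Sigma$ preserves both summands of $\mathcal H=ke\oplus\mathcal H^0$, so $A=ke\oplus V$ with $V=\Sigma\mathcal H^0$.

We use the classical decomposition for complex $E_8$ (see, for example, [CdM]). In Bourbaki's numbering it reads
$$\operatorname{Sym}^2\mathfrak g=L(0)\oplus L(\omega_1)\oplus L(2\theta),\qquad 30876=1+3875+27000 .$$
We have $c=30$, $(\omega_1,\omega_1)=4$ and $(\omega_1,\rho)=46$. By (8), $\sigma(\omega_1)=7$ and $\sigma(2\theta)=0$. So over $\mathbb C$, the operator $\Sigma/7$ is the projection of $\mathcal H^0$ onto $L(\omega_1)$.

Let $R=\mathbb Q$ if $p=0$, and let $R=\mathbb Z_{(p)}$ otherwise, in which case $p\ge37$. A Chevalley basis defines $\mathfrak g$ over $R$. The numbers $2$, $7$, $248$ and the discriminant of $K$ are units in $R$. So $\mathcal H^0$, its weight spaces and the idempotent $\Sigma/7$ are defined over $R$. An idempotent matrix over $R$ has the same rank over $k$ as over $\mathbb C$. Therefore $V$ has the same weight multiplicities as the complex module $L(\omega_1)$. In particular $\dim V=3875$. Moreover $\Sigma=7$ on $V$, which means that $C=8/5$ on $V$.

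The dominant weights of $V$ are $\omega_1$, with multiplicity one, and strictly shorter vectors of the $E_8$ lattice. The latter have squared length $2$ or $0$, so they can only be $\theta$ or $0$. Now $C$ acts by $0$ on $L(0)$. It acts by $1$ on $L(\theta)$, which is a composition factor of $\mathfrak g$. Since $8/5\ne0,1$ in $k$, every composition factor of $V$ is $L(\omega_1)$. The weight $\omega_1$ has multiplicity one, so $V$ is irreducible.

Finally, take orthonormal $x,y,z$ in the Lie algebra of a maximal torus. Then $a=s(x)-s(y)$ lies in $V$ by (6), and $a\diamond a=s(x)+s(y)$ by (1). This operator fixes $x$ and kills $z$, so it is not in $ke$. Hence the induced product on $V$ is nonzero. ∎

## 5. The Peirce spectrum: proof of (f)

Work first over $\bar k$. Let $\mathfrak t$ be the Lie algebra of a maximal torus, and write $x_\alpha$ for root vectors. Outside types $A_1$ and $A_2$, the extended Dynkin diagram shows that some simple root $\gamma$ is orthogonal to $\theta$. The vectors $\theta\pm\gamma$ are longer than $\theta$, so they are not weights of $\mathfrak g$. Thus $x_\gamma$ commutes with $x_{\pm\theta}$.

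Put $a=s(x_\theta,x_\gamma)$. Then
$$ax_{-\theta}=\tfrac12K(x_\theta,x_{-\theta})\,x_\gamma\ne0,\qquad a\mathfrak t=0 .$$
Let $\mu\in\mathfrak t^*$ be the differential of $\theta+\gamma$. It is nonzero, since it takes the value $2$ on the coroot of $\theta$. If $t\in\mathfrak t$ and $K(t,t)=1$, then $s(t)$ is idempotent, and (4) gives
$$s(t)\diamond a=\tfrac c2\,\mu(t)^2\,a .$$

Choose a nondegenerate plane in $\mathfrak t$ on which $\mu\neq0$, with coordinates in which $K(t,t)=t_1t_2$. On the conic $t_1t_2=1$ we have $\mu=m_1t_1+m_2/t_1$ with $(m_1,m_2)\ne(0,0)$, and this function takes every nonzero value. So every nonzero scalar occurs as an eigenvalue. The eigenvalue $0$ occurs on $e-s(t)$, which is nonzero because $s(t)$ has rank one on $\mathfrak t$.

Suppose $A$ were power-associative. Since $|k|>4$, the quartic identity $b\diamond(b\diamond(b\diamond b))=(b\diamond b)\diamond(b\diamond b)$ would persist over $\bar k$. Linearizing it at an idempotent with multiplication operator $L$ gives $2L^3-3L^2+L=0$. This allows only the eigenvalues $0,\frac12,1$, a contradiction. ∎

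This completes the proof of the Theorem.

## 6. Complement: the module structure for other types

This section is not needed for the Theorem. It shows that Lemma 2 also yields the decomposition of $A$, with a bound on $p$ that is linear in the rank.

The table lists the known constituents of the complex module $\operatorname{Sym}^2\mathfrak g$ other than $L(0)$ and $L(2\theta)$ [CdM, LM]. All constituents have multiplicity one. The values of $\sigma$ come from (8). An equivalent list of eigenvalues is due to Meyberg; see [DG].

| $\mathfrak g$ | constituents | $\sigma$ |
|---|---|---|
| $\mathfrak{sl}_n$ | $L(\theta)$ if $n\ge3$; $L(\omega_2+\omega_{n-2})$ if $n\ge4$ | $\frac{n+2}2$; $2$ |
| $\mathfrak{so}_n$, $n\ge7$ | $L(2\omega_1)$; $\Lambda^4\mathbb C^n$ (two summands if $n=8$) | $\frac{n-2}2$; $3$ |
| $\mathfrak{sp}_{2n}$, $n\ge2$ | $L(\omega_2)$; $L(2\omega_2)$ | $\frac{n+4}2$; $\frac32$ |
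| $G_2,F_4,E_6,E_7,E_8$ | one each, of dimension $27,\ 324,\ 650,\ 1539,\ 3875$ | $\frac83,\ \frac72,\ 4,\ 5,\ 7$ |

**Proposition.** Let $k$ be algebraically closed, with $p=0$ or $p\ge h+3$. Then $\mathcal H=A\oplus L(2\theta)$, and $A$ is the direct sum of $ke$ and irreducible modules having the characters of those in the table.

*Proof.* For $p=0$ this follows from Lemma 2 and (8), so let $p>0$. We use two standard facts. The Weyl module of highest weight $\lambda$ is irreducible if $\langle\lambda+\rho,\alpha^\vee\rangle\le p$ for all positive roots $\alpha$ [J, II.5.6]. There are no nonsplit extensions between irreducible Weyl modules [J, II.4.13].

We have $\langle\rho,\alpha^\vee\rangle\le h-1$. Every weight $\lambda$ of $\operatorname{Sym}^2\mathfrak g$ satisfies $\langle\lambda,\alpha^\vee\rangle\le4$, except in type $G_2$. There the bound is $6$, and $p\ge11=h+5$. So both facts apply, and $\mathcal H$ decomposes as it does over $\mathbb C$.

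On each summand, $\Sigma$ acts by the reduction of $\sigma(\lambda)$. The values in the table and $\sigma(0)=c+1$ are nonzero in $k$, while $\sigma(2\theta)=0$. Since $A=\Sigma\mathcal H$, the result follows. ∎
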